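\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{main}{Main result}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Zb}{\overline{\mathbb Z}[\frac1p]}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Kd}{K^{\dagger}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
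\DeclareMathOperator{\tr}{tr}

\title{Reduction to depth zero of $\overline{\mathbb Z}[\frac1p]$-blocks\\ via the oscillator representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dat and Fintzen attached Serre subcategories of smooth representations of a tame $p$-adic group to wild inertia parameters, and showed that each is equivalent to the depth-zero category of a twisted Levi subgroup. We give a short proof of their theorem, under the same hypotheses. All the Heisenberg representations in Yu's construction are realized inside one oscillator representation over the local field. The equivalence then becomes a direct comparison of Hecke algebras, and it is already defined over $\Z[\mu_{p^\infty},\frac1p]$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$, and write $\Rep_R(G)$ for the category of smooth representations of $G(F)$ over a commutative ring $R$. We give a new proof of the following theorem of Dat and Fintzen \cite{DF}.

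\begin{main}[first form]
Suppose that $G$ is tame and that its absolute Weyl group has order prime to $p$. Then $\Rep_{\Zb}(G)$ is a product of explicit blocks, each equivalent to the depth-zero block of a twisted Levi subgroup. The blocks and the equivalences are defined over $R_0:=\Z[\mu_{p^\infty},\frac1p]$.
\end{main}

The idea is as follows. Let $H$ be the twisted Levi subgroup. Yu's construction attaches to each point $x$ of its building an idempotent $e_x$ and a Heisenberg representation $W_x$, and $e_xV=W_x\otimes V_x$ for every representation $V$ of $G$. The problem is to assemble the multiplicity spaces $V_x$ into a representation of $H$. We take $W_x$ to be the image of a projector $P_x$ on the oscillator representation of the symplectic $F$-space $\g/\mathfrak h$. The map $e_y:e_xV\to e_yV$ then factors as
\[ e_y=P_y\otimes T_{yx}. \]
After cancelling the first factor, the relations among the $e_x$ say that the $T_{yx}$ compose like the depth-zero idempotents of $H$.

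\medskip
\textbf{Parameters.} Let $P_F\subset W_F$ be the wild inertia group, and $\Phi(P_F,G)$ the set of conjugacy classes of restrictions to $P_F$ of relevant Langlands parameters of $G$. Suppose that the centralizer $C_{\hat G}(\phi)$ of $\phi\in\Phi(P_F,G)$ is a Levi subgroup. Any extension of $\phi$ gives it an outer action of $W_F$. Let $S_\phi$ be the $F$-torus dual to its abelianization. If $\hat T$ is a maximal torus of $C_{\hat G}(\phi)$, the embeddings $T\to G$ over $\overline F$ dual to $\hat T\subset\hat G$ restrict to a conjugacy class of embeddings $\iota:S_\phi\to G$. Let $\I_\phi$ be the set of $G(F)$-conjugacy classes of the $F$-rational ones. For $\iota\in I\in\I_\phi$, let $G_\iota$ be the centralizer of $\iota(S_\phi)$. A pair $(\phi_M,I_M)$ for a Levi subgroup $M$ maps to a pair $(\phi,I)$ for $G$, by restricting embeddings to $S_\phi\subset S_{\phi_M}$.

\begin{main}[second form]
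Suppose that $G$ is tame, and that $p$ is odd and a torsion prime neither for $G$ nor for $\hat G$. Let $R\ne0$ be a commutative $R_0$-algebra.
\begin{enumerate}
\item[(i)] If $C_{\hat G}(\phi)$ is a Levi subgroup, then $\I_\phi\neq\emptyset$. The pairs $(\phi,I)$ index non-zero, pairwise orthogonal Serre subcategories $\Rep^{\phi,I}_R(G)$. Their sum over $I$ is a Serre subcategory $\Rep_R^\phi(G)=\prod_I\Rep_R^{\phi,I}(G)$, and $\Rep^1_R(G)$ is the depth-zero category.
\item[(ii)] For $\iota\in I$ and $H=G_\iota$ there is an equivalence $\I_{\phi,I}:\Rep^1_R(H)\to\Rep_R^{\phi,I}(G)$ such that
\[ \I_{\phi,I}(\ind_{H_x}^H\rho)\simeq\ind_{K_x}^G(\kappa_x\otimes_R\rho) \]
for every point $x$ of the building of $H$ and every representation $\rho$ of $H_x/H_{x,0+}$. Here $K_x$ is Yu's group and $\kappa_x$ is a twisted Heisenberg--Weil representation. The stabilizer $H_x$ may be taken in the extended or in the reduced building of $G$. If $R\subset\Zb$, then $\Rep_R^{\phi,I}(G)$ is a block.
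\item[(iii)] If the absolute Weyl group has order prime to $p$, then $\Rep_R(G)=\prod_{\phi\in\Phi(P_F,G)}\Rep_R^\phi(G)$.
\item[(iv)] Let $P=MU$ be a parabolic subgroup, with induction and Jacquet functors $i_P$ and $r_P$.
\begin{enumerate}
\item[(a)] If $(\phi_M,I_M)\mapsto(\phi,I)$, then $i_P$ maps $\Rep_R^{\phi_M,I_M}(M)$ to $\Rep_R^{\phi,I}(G)$.
\item[(b)] Under the hypothesis of (iii), $r_P$ maps $\Rep_R^{\phi,I}(G)$ to the product of the $\Rep_R^{\phi_M,I_M}(M)$ with $(\phi_M,I_M)\mapsto(\phi,I)$.
\item[(c)] If moreover $C_{\hat G}(\phi)\subset\hat M$, the functor in (a) is an equivalence, with quasi-inverse the $(\phi_M,I_M)$-component of $r_P$.
\end{enumerate}
\end{enumerate}
\end{main}

In \cite{DF}, part (ii) is proved over $\Z[\mu_{4p^\infty},\frac1{\sqrt p}]$. We use no result of that paper. The two proofs compare as follows.
\begin{itemize}
\item The Serre property is obtained in \cite{DF} by subdividing the building and adapting the acyclicity theorem of \cite{MS}. Here it follows from the strict convexity of balls (Section \ref{s:units}). The same lemma deduces (iii) formally from Fintzen's exhaustion theorem over $\C$.
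\item The equivalence in \cite{DF} passes through coefficient systems on two buildings, an adaptation of \cite{La}, and a Heisenberg--Weil coefficient system glued together with the sign characters of \cite{FKS}. Sections \ref{s:equiv} and \ref{s:osc} replace all of this. Their one additional input is the classical theory of the metaplectic group. The sign characters appear only in Section \ref{s:sign}, after the equivalence has been constructed, to check that our $\kappa_x$ has the normalization used in \cite{DF}.
\item Part (iv) is proved in Section \ref{s:par} by computing with functions on the big cell. Neither parahoric induction nor the geometric lemma is needed.
\end{itemize}

Several ideas come from earlier work. Sections \ref{s:data}--\ref{s:int} are preliminary and follow \cite{Yu,Ka,DF}. In particular, the identity $e_ze_ye_x=e_ze_x$, the use of a principal $\mathrm{SL}_2$ to prove relevance, and the two-point form of Yu's intertwining argument are in \cite{DF}, as is the plan of cancelling $W_x$ at each point. Reduction to depth zero by Hecke algebra isomorphisms goes back to Howe and Moy \cite{HoM}; see \cite{Ch} for inner forms of $\mathrm{GL}_n$ and \cite{AFMO} for Kim--Yu types. Fintzen and Kaletha \cite{FK} use the symplectic $F$-space $\g/\mathfrak h$ and its weight decomposition to normalize the finite Weil representations in Yu's construction. Takaya \cite{Ta} uses a decomposition into linear and unitary pieces over the residue field. Our filtration by the distance to a base point is in the spirit of Bestvina and Savin \cite{BS}.

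\subsection{Notation}

An algebraic group and its group of $F$-points are denoted by the same letter. Fix a character $\Psi:F\to\mu_{p^\infty}$ trivial on $\mathfrak p_F$ but not on $\mathcal O_F$. We write $v$ for the valuation, $\log$ for the Moy--Prasad isomorphisms, $h_\alpha=d\alpha^\vee(1)$, and $A_L$ for the maximal split central torus of a group $L$. Let $\HH=\HH_R(G)$ be the Hecke algebra, and $e_C$ the averaging idempotent of a closed pro-$p$ subgroup $C$.

Let $\B$ be the reduced building of $G$. For a tame twisted Levi subgroup $H$, let $\B_H\subset\B$ be the image of its extended building, a closed convex subset. For $x\in\B_H$, let $H_x$ be the stabilizer, $H_x^+=H_{x,0+}$, and $e^0_x=e_{H_x^+}$. Any two points of $\B_H$ lie in the building of a tame maximal torus $T\subset H$. These tori can all be chosen split over one tame Galois extension $E$.

\section{From parameters to Serre subcategories}

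The hypotheses of the second form of the main result are in force from now on.

\subsection{Generic data and their idempotents}\label{s:data}

\begin{defn}
A \emph{datum} $D$ consists of tame twisted Levi subgroups $H=G^0\subseteq\dots\subseteq G^d=G$, real numbers $0<r_0<\dots<r_{d-1}$, and smooth characters $\psi_i:G^i\to\mu_{p^\infty}$ trivial on $G^i_{\rm sc}$, for $0\le i\le d$. For $i<d$ we require that $\psi_i=\Psi\circ X_i\circ\log$ on $G^i_{x,r_i}$, where $X_i\in(\g^i)^*_{x,-r_i}$ is $G^i$-invariant and $v(X_i(h_\alpha))=-r_i$ for all absolute roots $\alpha$ of $G^{i+1}$ outside $G^i$.
\end{defn}

The last condition does not depend on the point $x$ of the building of $G^i$ \cite[Lemma 2.51]{HM}. A repetition $G^i=G^{i+1}$ can be removed by merging $\psi_i$ into $\psi_{i+1}$; this does not change the groups $K$ and the character $\theta_x$ below. Complex-valued characters also give data: project their finitely generated images onto the $p$-torsion subgroups, which changes nothing on pro-$p$ subgroups.

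Put $s_i=r_i/2$, $\psi_{>i}=\prod_{j>i}\psi_j$ and $\psi=\prod_j\psi_j|_H$. Let $\n^i$ be the sum of the non-trivial weight spaces of $Z(G^i)^\circ$ in $\g^{i+1}$, and extend $X_i$ by zero on it. For $x\in\B_H$, let $J^i_x\supset J_x^{i+}$ be Yu's subgroups of $G^{i+1}$ attached to the lattices $\g^i_{x,r_i}\oplus\n^i_{x,s_i}$ and $\g^i_{x,r_i}\oplus\n^i_{x,s_i+}$. Set
\[ J_x=\prod_iJ_x^i,\quad J_x^+=\prod_iJ_x^{i+},\qquad K_x^+=H_x^+J_x^+,\quad \Kd_x=H_x^+J_x,\quad K_x=H_xJ_x. \]
We use three standard facts.
\begin{enumerate}
\item[(F1)] The smooth characters of a tame group $L$ trivial on $L_{\rm sc}$ come from classes $c\in H^1(W_F,Z(\hat L))$, compatibly with restriction to tame maximal tori $T$. For $t>0$, triviality on $L_{x,t}$, triviality on $T_t$, and triviality of $c$ on the ramification group $I_F^t$ are equivalent. (After a $z$-extension the character factors through the torus $L/L_{\rm der}$; see \cite[10.2]{Bo}, \cite[Lemma 3.5.3]{Ka} and \cite[Theorem 7.10]{Yu2}.)
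\item[(F2)] There is a character $\theta_x$ of $K_x^+$ equal to $\psi$ on $H_x^+$ and to $\psi_{>i}\cdot(\Psi\circ X_i\circ\log)$ on $J_x^{i+}$. The group $K_x$ normalizes $\Kd_x$, $K_x^+$ and $\theta_x$ \cite[\S4]{Yu}. We write $e_x\in\HH$ for the projector onto $\theta_x$-isotypic vectors.
\item[(F3)] Let $M$ be the centralizer in $G$ of a split torus of $H$, let $MU$ and $M\bar U$ be opposite parabolic subgroups, and let $x$ lie in the building of $H\cap M$. Then $K_x^+$ and $\Kd_x$ have Iwahori decompositions, and
\[ e_x=e_{U\cap K_x^+}\;e_x^M\;e_{\bar U\cap K_x^+}. \]
The groups $M\cap K_x^+$, $M\cap\Kd_x$ and the idempotent $e_x^M$ are those of the datum $D\cap M$, obtained by intersecting the $G^i$ with $M$ and restricting the $\psi_i$. They are unchanged when $x$ is translated by $X_*(A_M)_\RR$. See \cite[\S\S4, 7]{KY}.
\end{enumerate}

\begin{lemma}\label{segment}
Let $x,z\in\B_H$ and $y\in[x,z]$.
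\begin{enumerate}
\item[(a)] $e_ze_ye_x=e_ze_x$.
\item[(b)] $e_ze_x$ has zero annihilator in $R$. In particular $\theta_x=\theta_z$ on $K_x^+\cap K_z^+$.
\item[(c)] $H\cap\Kd_z\Kd_x=H_z^+H_x^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $z-x$, taken in an apartment of $H$, defines $M,U,\bar U$ as in (F3). As $y$ moves from $x$ to $z$, the intersections of $K_y^+$ and $\Kd_y$ with $U$ grow, those with $\bar U$ shrink, and the $M$-parts are constant. Write $e_y=u_ye^M\bar u_y$ as in (F3). Then $e_zu_y=e_z$ and $e^M\bar u_ye_x=e_x$, which gives (a). Also $e_ze_x=u_ze^M\bar u_x$, which gives (b) because $U\times M\times\bar U\to G$ is injective.

Likewise $\Kd_z\Kd_x=(U\cap\Kd_z)(M\cap\Kd_x)(\bar U\cap\Kd_x)$. The torus $Z(H)^\circ$ normalizes $U$, $M$ and $\bar U$, so if it centralizes $um\bar u$, it centralizes each factor. Now (c) follows from $H\cap G_{x,0+}=H_x^+$.
\end{proof}

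For each $x\in\B_H$ choose an open ball around $x$ whose points $y$ satisfy $H_y\subset H_x$ and
\[ G(E)_{x,t+}\subset G(E)_{y,t+}\subset G(E)_{y,t}\subset G(E)_{x,t}\qquad(t\in\{0,r_i,s_i\}). \]
We say that these $y$ are \emph{near} $x$. Then $J_y\subset J_x$ and $K_x^+\subset K_y^+$, so that
\begin{equation}\label{near}
e_xe_y=e_ye_x=e_y\qquad\text{for $y$ near $x$.}
\end{equation}
Two points are \emph{adjacent} if one is near the other. By compactness, every segment has a subdivision whose consecutive points are adjacent. The trivial datum for $H$ (with $d=0$ and $\psi_0=1$) has idempotents $e_x^0$, so all our results apply to them as well.

\subsection{The parameter of a datum}

\begin{prop}\label{param}
Every datum $D$ has a parameter $(\phi,\iota)$, with $C_{\hat G}(\phi)$ a Levi subgroup and $G_\iota=H$, compatibly with conjugation by $G$. Two data have the same parameter if and only if $H=H'$ and $\psi/\psi'$ has depth zero, and then they have the same idempotents $e_x$. Every pair $(\phi,\iota)$ occurs, and no $\I_\phi$ is empty.
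\end{prop}
\begin{proof}
\emph{From data to parameters.} Let $c:W_F\to Z(\hat H)\subset\hat G$ be a cocycle attached to $\psi$, and put $\phi=c|_{P_F}$. For a root $\alpha$ of $T\subset H$, class field theory matches $\alpha^\vee\circ c|_{W_E}$ with $\psi\circ N_{E/F}\circ\alpha^\vee$. This character is trivial if $\alpha$ is a root of $H$. It has depth exactly $r_i$ if $\alpha$ is a root of $G^{i+1}$ outside $G^i$. Indeed, the $\psi_j$ with $j>i$ contribute nothing, those with $j<i$ have smaller depth, and $\psi_i$ contributes $1+u\mapsto\Psi(\tr_{E/F}(uX_i(h_\alpha)))$ for $v(u)\ge r_i$.

Thus $C_{\hat G}(\phi)^\circ=\hat H$. The centralizer of a finite abelian $p$-group is connected when $p$ is not a torsion prime \cite[\S2]{St}, so $C_{\hat G}(\phi)=\hat H$.

To see that $\phi\in\Phi(P_F,G)$, put $M=C_G(A_H)$ and extend $\hat H\subset\hat M$ to a tame embedding ${}^LH\to{}^LM\subset{}^LG$ \cite[Lemma 5.2.6]{Ka}. The twist by $c$ of the Steinberg parameter of $H$ extends $\phi$. Its connected centralizer in $\hat G$ is $Z(\hat H)^{W_F,\circ}=Z(\hat M)^{W_F,\circ}$. So every Levi subgroup containing its image contains ${}^LM$, and it is relevant. We let $\iota$ be the inclusion of $S_\phi=Z(H)^\circ$.

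\emph{Uniqueness.} Giving $(\phi,\iota)$ amounts to giving $H$ and the homomorphism $\phi:P_F\to Z(\hat H)$. By (F1), the latter is $\psi$ modulo depth zero. The root computation shows that it determines the $G^i$ and the $r_i$, once repetitions are removed. If $D'$ has the same parameter, then $\psi_{>i}/\psi'_{>i}$ is trivial on $T_{r_i+}$, so it has depth at most $r_i$. Now $J_x^{i+}$ is generated by $G^i_{x,r_i}$, where $\theta_x=\psi_{>i-1}$, and by the group attached to $\g^i_{x,r_i+}\oplus\n^i_{x,s_i+}$, where $\theta_x=\psi_{>i}$. On both groups $\theta_x=\theta_x'$, by (F1) and because root subgroups die in the torus $L/L_{\rm der}$ used there.

\emph{From parameters to data.} Given $(\phi,\iota)$, put $H=G_\iota$. Its based root datum is dual to that of $C_{\hat G}(\phi)$. The two Galois actions agree, since they differ by Weyl elements of $G$ that fix $S_\phi$ and therefore belong to the Weyl group of $H$. So $H$ is tame, and $\phi$ is an equivariant homomorphism $P_F\to Z(\hat H)$. It extends to a cocycle because $W_F\to W_F/P_F$ splits \cite{Iw}. We get a character of a tame maximal torus $T\subset H$. By the Howe factorization \cite[Proposition 3.6.7]{Ka}, any character of $T$ agrees on $T_{0+}$ with the character $\psi$ of a datum such that $T\subset G^0$. By the first step, this datum has parameter $(\phi,\iota)$.

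\emph{Existence of $\iota$.} Let $H^*$ be the quasi-split group dual to $\hat H=C_{\hat G}(\phi)$. The centralizer of $Z(\hat H)^{W_F,\circ}$ in ${}^LG$ is a Levi subgroup containing a relevant extension of $\phi$. So it is ${}^LM$ for a Levi subgroup $M$ of $G$, and $Z(\hat M)^{W_F,\circ}=Z(\hat H)^{W_F,\circ}$. Take an elliptic maximal torus $T$ of $H^*$ \cite[\S10.5]{KP}. The conjugacy class of $\hat T\to\hat H\subset\hat M$ is Galois stable, so $T$ embeds accordingly in the quasi-split form of $M$. It is elliptic there, so it transfers to $M$ \cite[\S3.2]{Ka}. Restrict this embedding to $S_\phi$.
\end{proof}

\subsection{Intertwining}\label{s:int}

\begin{prop}\label{inter}
Let $D,D'$ be data, $x\in\B_H$ and $x'\in\B_{H'}$. If $e_xe'_{x'}\ne0$, then a $\Kd_x$-conjugate of $D$ and a $K'^{\dagger}_{x'}$-conjugate of $D'$ have the same parameter. In particular, for $x,y\in\B_H$ and $g\in G$,
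\[ e_y\,g\,e_x\neq0\ \Longrightarrow\ g\in\Kd_yH\Kd_x. \]
\end{prop}
\begin{proof}
The hypothesis implies that $\theta_x$ and $\theta'_{x'}$ agree where both are defined, and the allowed conjugations do not change these characters. It suffices to arrange that $H=H'$. For then $\psi=\psi'$ on $T_{0+}$, with $T$ a tame maximal torus of $H$ whose building contains $x$ and $x'$, and Proposition \ref{param} applies.

We argue by induction on $\dim G$. Remove repetitions, put $r=r_{d-1}$ (or $r=0$ if $d=0$), and define $r'$ similarly. We may assume that $r\ge r'$ and $r>0$. Put $(L,X)=(G^{d-1},X_{d-1})$. Define $(L',X')$ likewise if $r'=r$, and as $(G,0)$ if $r'<r$. We will arrange that $L=L'$. Then $r'=r$, and the induction hypothesis applies to the restrictions of the two data to $L$. For this purpose we may pull everything back to $G_{\rm sc}$, which kills $\psi_d$ and $\psi'_{d'}$.

Now $\theta_x=\Psi\circ X\circ\log$ on the group attached to $\fj=\fl_{x,r}\oplus\n_{x,r/2+}$, where $\n$ is the complement of $\fl$, and similarly for $\theta'_{x'}$. Every $Z\in\fj\cap\fj'$ is the logarithm of one and the same group element at $x$ and at $x'$. Indeed, over a tame splitting field $E'$, decompose $Z$ along a torus whose apartment contains both points, and multiply the corresponding root and torus elements. The solutions form a Galois-stable coset of $G(E')_{x,r+}\cap G(E')_{x',r+}$, which has a fixed point by tameness.

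Hence $X-X'\in(\fj\cap\fj')^\bullet=\fj^\bullet+\fj'^\bullet$, where $\fj^\bullet=\{Y\in\g^*:Y(\fj)\subset\mathfrak p_F\}$. The open set $(X+\fj^\bullet)\cap(X'+\fj'^\bullet)$ is thus non-empty, and it contains a regular semisimple element $Y$. By \cite[Lemma 8.6]{Yu}, every element of $X+\fj^\bullet$ is $G_{x,r/2}$-conjugate into $X+\fl^*_{x,(-r)+}$. After conjugating both data, we therefore have
\[ Y\in(X+\fl^*_{x,(-r)+})\cap(X'+\fl'^*_{x',(-r)+}). \]
The maximal torus $S$ fixing $Y$ contains $Z(L)^\circ$, so $S\subset L$. An $S$-fixed element of $\fl^*_{x,(-r)+}$ takes values of valuation $>-r$ on all the $h_\alpha$, for $\alpha$ a root of $S$. (Over a splitting field of $S$, move $x$ into the apartment of $S$ by the unipotent radical of a Borel subgroup of $L$ containing $S$. This does not change the restriction of the element to $\mathrm{Lie}\,S$.) Applying this to $Y-X$, we see that the roots of $L$ are exactly the $\alpha$ with $v(Y(h_\alpha))>-r$. The same holds for $L'$, so $L=L'$.

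For the last assertion, take the data $D$ at $y$ and ${}^gD$ at $gx$. We find $k\in\Kd_y$ and $k'\in\Kd_x$ such that $k^{-1}gk'$ fixes $\iota$, that is, lies in $H$.
\end{proof}

\subsection{Local units and the category $\Rep^{\phi,I}_R(G)$}\label{s:units}

Let $D$ have parameter $(\phi,\iota)$ with $\iota\in I$. By Proposition \ref{param}, the two-sided ideal
$\fa=\fa_{\phi,I}=\sum_{g\in G,\,x\in\B_H}g\,e_x\HH$
depends only on $(\phi,I)$. As in \cite{DF}, we define $\Rep_R^{\phi,I}(G)$ to consist of the representations $V$ generated by the $e_xV$, that is, those with $V=\fa V$.

\begin{lemma}\label{units}
For every finite subset of $\fa$ there is an element $u\in\fa$, defined over $R_0$, such that $ua=a$ for all $a$ in the subset.
\end{lemma}
\begin{proof}
We may take $R=R_0$. Say that $ge_xg^{-1}$ is \emph{located at} $gx$, and fix $o\in\B$. Let $\mathcal E_t$ be the set of idempotents located at some point of the closed ball of radius $t$ around $o$. It is finite, since its members come from characters of subgroups of one compact set and are invariant under one open subgroup. Let $\fa_t$ be the right ideal it generates, and define $\fa_{<t}$ in the same way with the open ball. It suffices to find a left unit in $\fa$ for each $\fa_t$.

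By finiteness, $\fa_{<t}=\fa_{t-\delta}$ for small $\delta>0$. Also $\fa_{t+\delta}=\fa_t$ for small $\delta$. Otherwise there are elements $g_ne_{x_n}\notin\fa_t$ with $d(o,g_nx_n)\to t$. As $H$ acts cocompactly on $\B_H$ and $G/Z(G)$ acts properly on $\B$, we may assume that $x_n\to x$ and $g_n\to g$. By \eqref{near}, $g_ne_{x_n}=ge_xe_{x_n}\in\fa_t$ for large $n$, a contradiction. So we only have to pass from a left unit $u'$ for $\fa_{<t}$ to one for $\fa_t$.

We claim that $ee'\in\fa_{<t}$ for distinct $e,e'\in\mathcal E_t$. Suppose that $ee'\ne0$. By Proposition \ref{inter}, after replacing $D$ by a conjugate, we have $e=e_x$ and $e'=e_z$ for distinct points $x,z\in\B_H$ of the closed ball. Take $y$ in the interior of $[x,z]$ and near $x$. Balls are strictly convex, so $y$ lies in the open ball, and
\[ e_xe_z=e_xe_ye_z=e_ye_z\in\fa_{<t}. \]
This proves the claim. With $s=\sum_{e\in\mathcal E_t}e$ we get $(1-s)\fa_t\subset\fa_{<t}$, so $u=1-(1-u')(1-s)$ is a left unit for $\fa_t$.
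\end{proof}

\begin{proof}[Proof of (i)]
By the lemma, $V=\fa V$ if and only if $w\in\fa w$ for all $w\in V$. So $\Rep_R^{\phi,I}(G)$ is closed under subobjects. It is clearly closed under quotients, extensions and direct sums, and it has the non-zero projective generators $\HH e_x$. For distinct pairs, $\fa_{\phi,I}\,\fa_{\phi',I'}=0$ by Proposition \ref{inter}. Hence there are no non-zero morphisms between the two categories, and no extensions of any degree, since each contains projective resolutions of its objects. Applying local units shows that the sum $\sum\fa_{\phi,I}V$ is direct for every $V$. The sum $\Rep^\phi_R(G)$ is Serre because local units for orthogonal ideals can be added. Finally, $\phi=1$ is the parameter of the trivial datum.
\end{proof}

\begin{proof}[Proof of (iii)]
A finite $p$-subgroup of $\hat G$ normalizes a maximal torus \cite{BoS}, so under our hypothesis it lies in one. Its centralizer is then a Levi subgroup \cite[\S2]{St}, so every $\phi$ is of the kind considered above.

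By \cite[Theorem 7.12 and Lemma 7.3]{Fi}, every irreducible complex representation of $G$ contains $(K_x^+,\theta_x)$ for some datum and some $x$. So the quotient of $\HH_\C(G)$ by $\sum\fa_{\phi,I}$ has no irreducible subquotient, and is zero. For an open pro-$p$ subgroup $C$, Lemma \ref{units} now gives $e_C=ue_C$, with $u$ a finite sum of local units. This is an identity over $R_0$. Hence $\HH=\sum\fa_{\phi,I}$ over every $R$, and $V=\bigoplus\fa_{\phi,I}V$.
\end{proof}

\section{Equivalences with depth-zero categories}

We fix a datum $D$ with parameter $(\phi,\iota)$, where $\iota\in I$. All points are taken in $\B_H$.

\subsection{Main result}

\begin{theo}\label{equiv}
There are an equivalence $\I:\Rep_R^1(H)\to\Rep_R^{\phi,I}(G)$ and explicit representations $(\kappa_x,W_x)$ of $K_x$ such that
\[ \I(\ind_C^H\rho)\simeq\ind_{C\Kd_x}^G(\kappa_x\otimes_R\rho) \]
for every group $H_x^+\subset C\subset H_x$ and every representation $\rho$ of $C/H_x^+=C\Kd_x/\Kd_x$. In particular, $\I$ identifies the endomorphism algebras of the two induced representations.
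\end{theo}

We first list what we need from the $W_x$. The construction is given in Section \ref{s:osc}, which is independent of Section \ref{s:equiv}.

\begin{prop}\label{family}
There are an $R_0[H]$-module $W$, projectors $P_x$ on $W$ whose images $W_x$ are non-zero finitely generated projective $R_0$-modules, and actions $\kappa_x$ of $K_x$ on $W_x$, with the following properties.
\begin{enumerate}
\item[(W1)] For $h\in H$ we have $hP_xh^{-1}=P_{hx}$ and $h\kappa_x(k)h^{-1}=\kappa_{hx}(hkh^{-1})$. On $H_x$, the action $\kappa_x$ is induced by the action on $W$.
\item[(W2)] $K_x^+$ acts by $\theta_x$, and $e_xR_0[\Kd_x]\to\End(W_x)$ is an isomorphism.
\item[(W3)] $P_zP_yP_x=P_zP_x$ for $y\in[x,z]$, and $\tr(P_xP_y|W_x)$ is a unit for all $x,y$.
\item[(W4)] If $y$ is near $x$, then $P_xP_y=P_yP_x=P_y$, the inclusion $W_y\subset W_x$ is $J_y$-equivariant, and $P_y|_{W_x}$ is the projector onto the $\theta_y$-isotypic part for $J_y^+$.
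\end{enumerate}
\end{prop}

\subsection{Comparison of the Hecke algebras}\label{s:equiv}

Extend scalars to $R$. For $V\in\Rep_R(G)$ put $V_x=\Hom_{\Kd_x}(W_x,V)$. By (W2) and Morita theory, evaluation gives
\[ e_xV=W_x\otimes V_x. \]
By (W1), an element $h\in H$ maps $V_x$ to $V_{hx}$ by $f\mapsto hfh^{-1}$, and acts diagonally on the tensor product. The group $H_x^+$ acts trivially on $V_x$.

By (W3), the element $P_y\in\Hom(W_x,W_y)$ is \emph{unimodular}: some linear form takes the value $1$ on it. So it can be cancelled from an identity $P_y\otimes T=P_y\otimes T'$. It also generates $\Hom(W_x,W_y)$ as a bimodule over $\End(W_y)$ and $\End(W_x)$.

\begin{lemma}\label{T}
There are unique maps $T_{yx}:V_x\to V_y$, natural in $V$, such that $e_y:e_xV\to e_yV$ is $P_y\otimes T_{yx}$. They satisfy $hT_{yx}=T_{hy,hx}h$ for $h\in H$ and, for every $x$,
\[ T_{zy}T_{yx}=\begin{cases}T_{zx}&\text{if $z$ is near $y$,}\\ e_y^0\,T_{zx}&\text{if $y$ is near $z$.}\end{cases} \]
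\end{lemma}
\begin{proof}
Uniqueness, and with it equivariance, follows by cancellation.

Let $y$ be near $x$, and recall that $K_y^+=H_y^+J_y^+$. By (W4), the $\theta_y$-projector of $J_y^+$ acts on $W_x\otimes V_x$ as $P_y\otimes1$. Since $H_y^+$ acts on $W_y$ by $\theta_y$, we get
\begin{equation}\label{local}
e_y=P_y\otimes e_y^0\qquad\text{on }e_xV=W_x\otimes V_x.
\end{equation}
So $e_yV=W_y\otimes e_y^0V_x$, and $\Kd_y=H_y^+J_y$ acts on this module by $\kappa_y\otimes1$. Restriction to $W_y$ therefore identifies $e_y^0V_x$ with $V_y$. The projection $e_y^0$ and the inclusion are the required $T_{yx}$ and $T_{xy}$.

For arbitrary $x$ and $y$, subdivide $[x,y]$ into adjacent steps and compose. By Lemma \ref{segment}(a) and (W3), the products of the $e$'s and of the $P$'s both telescope. This proves existence.

Now work on $e_xV$. If $z$ is near $y$, the identity $e_ze_y=e_z$ reads $P_z\otimes T_{zy}T_{yx}=P_z\otimes T_{zx}$. If $y$ is near $z$, the identity $e_ze_y=e_ye_z$ reads $P_y\otimes T_{zy}T_{yx}=P_y\otimes e_y^0T_{zx}$, by \eqref{local}. In both cases we cancel the first factor.
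\end{proof}

Let $\mathcal A^0$ and $\mathcal A$ be the $R$-linear categories with set of objects $\B_H$ and with morphisms
\[ \mathcal A^0(x,y)=e_y^0\,\HH_R(H)\,e_x^0,\qquad \mathcal A(x,y)=\{\text{maps $V_x\to V_y$ natural in $V$}\}. \]
The module $\mathcal A^0(x,y)$ has the basis $e_y^0he_x^0$, for $h\in H_y^+\backslash H/H_x^+$.

\begin{prop}\label{hecke}
The rule $\Theta(e_y^0he_x^0)=T_{y,hx}\,h$ defines an isomorphism of categories $\mathcal A^0\to\mathcal A$.
\end{prop}
\begin{proof}
\emph{Bijectivity.} By equivariance, $T_{y,hx}h$ depends only on the double coset of $h$. The natural maps $e_xV\to e_yV$ form the module $e_y\HH e_x$, so
\[ e_y\HH e_x=\Hom(W_x,W_y)\otimes\mathcal A(x,y). \]
Decompose the left side according to supports. By Proposition \ref{inter} and Lemma \ref{segment}(c), it is the direct sum, over $h\in H_y^+\backslash H/H_x^+$, of the $(\Kd_y,\Kd_x)$-bimodules generated by
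\[ e_yhe_x=P_yh\otimes T_{y,hx}h. \]
By (W2) and unimodularity, such a summand equals $\Hom(W_x,W_y)\otimes R\,T_{y,hx}h$. Its annihilator in $R$ is zero by Lemma \ref{segment}(b). As $\Hom(W_x,W_y)$ is faithfully flat, the $T_{y,hx}h$ form a basis of $\mathcal A(x,y)$.

\emph{Multiplicativity.} Consider the morphisms $a$ such that $\Theta(ab)=\Theta(a)\Theta(b)$ for all $b$. They are stable under linear combinations and composition. By equivariance they include the isomorphisms $h:y\to hy$. They also include $a=e_z^0e_y^0$ for adjacent $y,z$. Indeed, let $b=e_y^0he_x^0$. Then $ab=e_z^0he_x^0$ if $z$ is near $y$, and $ab$ is the average of the left $H_y^+$-translates of $e_z^0he_x^0$ if $y$ is near $z$. These are the two cases of Lemma \ref{T}. Finally, these morphisms generate $\mathcal A^0$, since $e_y^0he_x^0=e_y^0e_{hx}^0h$ and $e_y^0e_{hx}^0$ is a product of adjacent steps by Lemma \ref{segment}(a).
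\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
By Section \ref{s:units}, both categories are abelian and have direct sums. The objects $\ind_{\Kd_x}^GW_x$, which represent $V\mapsto V_x$, are compact projective generators of $\Rep_R^{\phi,I}(G)$. So $V\mapsto(V_x)_x$ identifies this category with the category of $\mathcal A$-modules. Likewise $\tau\mapsto(e_x^0\tau)_x$ identifies $\Rep_R^1(H)$ with the category of $\mathcal A^0$-modules. Proposition \ref{hecke} gives the equivalence $\I$, together with natural $H_x$-isomorphisms $\I(\tau)_x=e_x^0\tau$. Hence
\[ \Hom_G\bigl(\ind_{C\Kd_x}^G(\kappa_x\otimes\rho),\I(\tau)\bigr)=\Hom_C(\rho,\I(\tau)_x)=\Hom_H(\ind_C^H\rho,\tau), \]
and Yoneda's lemma gives the formula.
\end{proof}

\subsection{The oscillator representation}\label{s:osc}

We now prove Proposition \ref{family}. Give $\n^i$ the form $\langle u,u'\rangle=X_i([u,u'])$, and let $N$ be the orthogonal sum of the $\n^i$. Put
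\[ \Lambda_x=\bigoplus_i\n^i_{x,s_i},\qquad\Lambda_x^+=\bigoplus_i\n^i_{x,s_i+}. \]
Opposite root vectors of a Chevalley basis pair to $\pm X_i(h_\alpha)$, which has valuation $-2s_i$. So $N$ is a symplectic $F$-space with an action of $H$, and $\Lambda_x$ and $\Lambda_x^+$ are dual to each other for $\Psi\langle\ ,\ \rangle$. The logarithm identifies $\Kd_x/K_x^+$ with $\Lambda_x/\Lambda_x^+$ \cite[Lemmas 1.3, 11.1]{Yu}.

Let $W$ be the Schr\"odinger model over $R_0$, that is, the module of locally constant compactly supported functions on a Lagrangian of $N$. It carries operators $\pi(u)$, for $u\in N$, with
\[ \pi(u)\pi(u')=\Psi(\tfrac12\langle u,u'\rangle)\,\pi(u+u'). \]
Define $P_x$ to be the average of $\pi(u)$ over $\Lambda_x^+$, and $W_x=P_xW$.

\medskip\noindent\textbf{The projectors.}
The module $W_x$ is a direct summand of a module of functions on a finite set, so it is finitely generated projective. Over $\C$ it is the irreducible Heisenberg representation of $\Lambda_x/\Lambda_x^+$, so its rank is $n_x=[\Lambda_x:\Lambda_x^+]^{1/2}$, a power of $p$. The commutation relations give $P_x\pi(u)P_x=0$ for $u\notin\Lambda_x$, and $\tr(\pi(u)|W_x)=0$ for $u\in\Lambda_x\smallsetminus\Lambda_x^+$. Thus the $n_x^2$ operators $\pi(u)$, for $u\in\Lambda_x/\Lambda_x^+$, have an invertible trace pairing and form a basis of $\End(W_x)$. Moreover
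\begin{equation}\label{PPP}
P_xP_yP_x=\frac1{[\Lambda_y^+:\Lambda_y^+\cap\Lambda_x^+]}\sum_{u\in(\Lambda_y^+\cap\Lambda_x)/(\Lambda_y^+\cap\Lambda_x^+)}\pi(u)P_x,
\end{equation}
and the trace of this operator is a power of $p$. If $y\in[x,z]$, the decomposition of $N$ by the sign of the weights on $z-x$ gives $\Lambda_y^+=(\Lambda_y^+\cap\Lambda_z^+)+(\Lambda_y^+\cap\Lambda_x^+)$. Hence $P_zP_yP_x=P_zP_x$, and (W3) is proved.

\medskip\noindent\textbf{The action of $H$.}
Assume that $N\neq0$; otherwise $W=R_0$ and we take $\omega=1$ below. Let $\widetilde{\Sp}(N)$ be the group of pairs $(g,\tilde g)\in\Sp(N)\times\mathrm{GL}(W_\C)$ with $\tilde g\pi(u)\tilde g^{-1}=\pi(gu)$. It is a central extension of $\Sp(N)$ by $\C^\times$. We use three classical facts.
\begin{enumerate}
\item[(M1)] Its commutator subgroup $\Mp(N)$ is a double cover of $\Sp(N)$ \cite[Ch.~2, II.1]{MVW}.
\item[(M2)] If $\Lambda$ is a self-dual lattice, then $W_\C^\Lambda$ is a line. Since $p$ is odd, the stabilizer of $\Lambda$ lifts to a subgroup of $\Mp(N)$ acting trivially on this line \cite[Ch.~2, II.8, II.10]{MVW}.
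\item[(M3)] If the symplectic form is the trace of a skew-hermitian form, then $\widetilde{\Sp}(N)$ splits over the unitary group \cite[Ch.~3, I]{MVW}, \cite{Ku}. (For a split quadratic algebra, use the permutation action on a Schr\"odinger model.)
\end{enumerate}
The group $\Sp(N)$ is generated by a Siegel parabolic subgroup and an element that lifts to a Fourier transform. So each of its elements has a lift that is an automorphism of the $R_0$-module $W$. Commutators do not depend on the lifts, so $\Mp(N)$ preserves $W$.

\begin{lemma}\label{split}
The map $H\to\Sp(N)$ lifts to a homomorphism $\omega:H\to\Mp(N)$. For any such lift, $H_x^+$ acts trivially on $W_x$.
\end{lemma}
\begin{proof}
The weights of $Z(H)^\circ$ on $N$ are non-trivial. Grouping them into orbits $O$ under $\mathrm{Gal}(\overline F/F)\times\{\pm1\}$ gives an orthogonal decomposition $N=\bigoplus N_O$. The algebra $A$ of Galois-equivariant functions $O\to\overline F$ acts on $N_O$ and commutes with $H$. Its adjoint involution is induced by $-1$, and $A$ is quadratic \'etale over the field of fixed elements. So $H$ acts on $N_O$ through a unitary group $\mathrm U$ over $A$. Taking tensor products, it suffices to lift $\mathrm U$ to the double cover.

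After adding a hyperbolic plane, we may assume that $\det$ identifies the abelianization of $\mathrm U$ with the norm-one group $A^1$ \cite[Ch.~II]{Di}. Write the splitting (M3) as $g\mapsto z(g)\tilde g$, with $z(g)\in\C^\times$ and $\tilde g\in\Mp$. Then $z^2$ is a well-defined character of $A^1$. Let $\sigma$ act by $-1$ on a non-degenerate $A$-line and by $1$ on its complement. It stabilizes a self-dual lattice, so $\tilde\sigma^2=1$ by (M2), and hence $z(\sigma)^2=1$. Thus $z^2$ kills $-1$, the only element of order $2$ in $A^1$. It is therefore the square of a character. Dividing the splitting by that character gives the required lift.

The group $H_x^+$ acts trivially on $\Lambda_x/\Lambda_x^+$. So it acts on $W_x$ by scalars, and it stabilizes any self-dual lattice $\Lambda$ between $\Lambda_x^+$ and $\Lambda_x$. A pro-$p$ group has no character of order $2$, so $\omega$ agrees on $H_x^+$ with the lift (M2). It thus fixes the line $W_\C^\Lambda\subset W_x\otimes\C$, and the scalars are trivial.
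\end{proof}

We let $H$ act on $W$ by $\psi\omega$.

\medskip\noindent\textbf{The action of $K_x$.}
Give $\n^i\times F$ the Heisenberg law $(u,a)(u',a')=(u+u',a+a'+\frac12\langle u,u'\rangle)$. Yu's special homomorphism \cite[Proposition 11.4]{Yu} is a map
\[ \sigma_x:J_x^i\longrightarrow(\n^i_{x,s_i}\times\mathcal O_F)/(\n^i_{x,s_i+}\times\mathfrak p_F). \]
It is the restriction of its analogue over $E$, which is described using a torus $T\subset H$ whose building contains $x$. That analogue sends $l\in G^i(E)_{x,r_i}$ to $(0,X_i(\log l))$, and an element $j$ of a root subgroup outside $G^i$ to $(\log j,0)$. The result does not depend on $T$ \cite[Remark 3.16]{HM}. Yu's Heisenberg--Weil representation $\kappa_x^{\rm nt}$ of $K_x$ (see \cite[\S\S4, 11]{Yu}, \cite[\S2.5]{Fi2}) is realized on $W_x\otimes\C$ by
\[ \kappa_x^{\rm nt}(j)=\psi_{>i}(j)\Psi(a)\pi(u)\quad\text{if } j\in J_x^i,\ \sigma_x(j)=(u,a),\qquad \kappa_x^{\rm nt}|_{H_x}=\psi\,\omega_x, \]
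where $\omega_x$ is the Weil representation of the finite group $\Sp(\Lambda_x/\Lambda_x^+)$.

By Schur's lemma and Lemma \ref{split}, we have $\omega=\chi_x\omega_x$ on $W_x\otimes\C$, for a character $\chi_x$ of $H_x/H_x^+=K_x/\Kd_x$. Define
\[ \kappa_x=\chi_x\,\kappa_x^{\rm nt}. \]
It equals $\psi\omega$ on $H_x$ and is given by the displayed formula on each $J_x^i$, so it preserves $W_x$. Property (W1) holds by transport of structure. Property (W2) holds because the $\pi(u)$ form a basis of $\End(W_x)$.

Let $y$ be near $x$. Then $\Lambda_x^+\subset\Lambda_y^+\subset\Lambda_y\subset\Lambda_x$, so $P_xP_y=P_yP_x=P_y$. On $J_y^i$, the map $\sigma_y$ is the reduction of $\sigma_x$ modulo $\n^i_{y,s_i+}$. Indeed, using one torus for both points, the two maps agree on the generators over $E$ listed above. So $W_y\subset W_x$ is $J_y$-equivariant. Moreover $j\in J_y^+$ acts on $W_x$ by $\theta_y(j)\pi(u)$, where $u$ runs through $\Lambda_y^+/\Lambda_x^+$ as $j$ varies. This gives (W4) and completes the proof of Proposition \ref{family}. \qed

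\subsection{Comparison with the quadratic twist}\label{s:sign}

The twisted Heisenberg--Weil representation of \cite{DF} is $\epsilon_x\kappa_x^{\rm nt}$, where $\epsilon_x$ is the product of the sign characters attached in \cite{FKS} to the pairs $G^i\subset G^{i+1}$.

\begin{prop}\label{sign}
The lift $\omega$ can be chosen so that $\chi_x=\epsilon_x$ for all $x$.
\end{prop}
\begin{proof}
We may take for $\omega$ a tensor product of lifts attached to the pairs $G^i\subset G^{i+1}$, so we assume that $d=1$. Write $\B_H=\B'\times\mathbb A$, where $\B'$ is the reduced building of $H$ and $H$ acts on $\mathbb A$ by translations. For $y$ near $x$, let $\delta$ be the quadratic residue symbol of the determinant of $H_y$ on $\Lambda_y^+/\Lambda_x^+$. The characters $\epsilon_x$ are compatible with conjugation by $H$, and we need two further properties.
\begin{itemize}
\item For $y$ near $x$, we have $\epsilon_y=\epsilon_x\delta$ on $H_y$ \cite[Lemma 4.1.2]{FKS}.
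\item For $c\in\B'$ and $a\in\mathbb A$ in general position, $\epsilon_{(c,a)}$ extends to the stabilizer $H_c$. This is the case $M'=G'$ of the extension theorem of \cite[\S2]{AFMO}.
\end{itemize}

In a finite Weil representation, the stabilizer of an isotropic subspace acts on the vectors fixed by that subspace through the Weil representation of the subquotient, multiplied by the quadratic residue symbol of its determinant on the subspace (\cite[Theorem 2.4(b)]{Ge}, as corrected in \cite{Fi2}). This has two consequences. First, $\chi_y=\chi_x\delta$ for $y$ near $x$. Second, $\chi_x^2=1$. Indeed, comparing $\Mp(N)$ with $\omega_x$ extends $\chi_x^2$ to the stabilizer of $\Lambda_x$ in $\Sp(N)$. This group is generated by the subgroups that also stabilize an intermediate self-dual lattice, and on these $\chi_x^2=1$ by (M2).

So the signs $\xi_x=\chi_x\epsilon_x$ satisfy $\xi_x=\xi_y$ on $H_x\cap H_y$ for adjacent points, and hence for all points, by subdividing $[x,y]$. It suffices to extend the $\xi_x$ to one character $\xi:H\to\{\pm1\}$ and to replace $\omega$ by $\xi\omega$.

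Let $c$ be the barycenter of a chamber of $\B'$, and let $x_0=(c,a)$ be in general position. We check that $\chi_{x_0}$ extends to $H_c$. Write $N=N_0\oplus N_1$, where $N_0$ is the part fixed by $A_H$; then $\chi_{x_0}$ factors accordingly. On $N_0$ the lattices depend only on $c$, so the first factor is defined on $H_c$. The space $N_1$ has an $H$-stable polarization. In the corresponding model, $H$ acts by a character times the permutation action. The lattice $\Lambda_{x_0}\cap N_1$ is self-dual, and its fixed line is spanned by a characteristic function. So the second factor is the restriction of a character of $H$. Hence $\xi_{x_0}$ extends to $H_c$. As $H_c/H_{x_0}$ is free abelian, it has an extension $\xi_c$ with values in $\{\pm1\}$.

Let $H^\flat$ be the normal subgroup generated by the parahoric subgroups. It is the amalgam of the parahoric subgroups of the faces of our chamber, since $\B'$ is simply connected and the closed chamber is a strict fundamental domain. So the $\xi_x$ glue to an $H$-invariant character $\xi^\flat$ of $H^\flat$. We have $H=H^\flat H_c$, and $\xi^\flat=\xi_c$ on the Iwahori subgroup $H^\flat\cap H_c$. Thus $\xi=\xi^\flat\xi_c$ is a character of $H$. For $x$ above the closed chamber, it restricts to $\xi_x$ on $H_x=H_{x,0}(H_x\cap H_{x_0})$. The case of general $x$ follows by conjugation.
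\end{proof}

\begin{proof}[Proof of (ii) and of the first form]
The equivalence and the formula follow from Theorem \ref{equiv} and Proposition \ref{sign}. The category $\Rep^1_{\Zb}(H)$ is indecomposable by \cite[Theorem 1.0.5]{DL}, since $H$ is tame and $p\nmid|\pi_1(H_{\rm der})|$. The same then holds over subrings. Together with (iii), this gives the first form for odd $p$. For $p=2$ its hypothesis forces $G$ to be a torus. Then $d=0$ and $N=0$, and one simply decomposes according to the characters of $G_{0+}$ and twists.
\end{proof}

\section{Compatibility with parabolic induction}\label{s:par}

Let $(\phi_M,\iota_M)$ map to $(\phi,\iota)$. Take a tame maximal torus $T\subset M_{\iota_M}$ and a character of $T$ attached to $\phi_M$. Its Howe factorization in $G$ is a datum $D$ with parameter $(\phi,\iota)$. We have $A_M\subset T\subset H$, and $D\cap M$ has parameter $(\phi_M,\iota_M)$. All points below lie in the building of $H\cap M$, so (F3) applies. Translating a point $y$ by $X_*(A_M)_\RR$, we can make $\bar U\cap\Kd_y$ arbitrarily small without changing $e_y^M$. We use unnormalized functors, and let $\sigma\in\Rep_R^{\phi_M,I_M}(M)$.

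\subsection{The two inclusions}

\begin{proof}[Proof of (iv)(a) and (b)]
The representation $i_P\sigma$ is generated by the functions supported on $P\bar U$, which form the module $C_c^\infty(\bar U)\otimes\sigma$. For $w\in e_y^M\sigma$, the function $1_{\bar U\cap K_y^+}\otimes w$ is fixed by $e_y$, by (F3). As $y$ is translated, the $\bar U$-translates of these functions span $C_c^\infty(\bar U)\otimes w$. The vectors $w$ generate $\sigma$ under $M$, so $i_P\sigma$ is generated by the $e_yi_P\sigma$. This is (a). Part (b) follows from (a) and (iii) by Frobenius reciprocity.
\end{proof}

\subsection{The equivalence}

Suppose now that $C_{\hat G}(\phi)\subset\hat M$, so that $H\subset M$. Call $x$ \emph{generic} if $\Lambda_x$ and $\Lambda_x^+$ have the same components in $\mathrm{Lie}\,U$ and in $\mathrm{Lie}\,\bar U$. Then $\Kd_x=(M\cap\Kd_x)K_x^+$. Every point has a generic translate under $X_*(A_M)_\RR$.

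\begin{lemma}\label{par}
For generic $x$ and any $V\in\Rep_R(G)$, the projection $q:e_xV\to e_x^Mr_PV$ and the evaluation at the identity $e_xi_P\sigma\to e_x^M\sigma$ are bijective.
\end{lemma}
\begin{proof}
The first assertion follows the usual argument for covers \cite[\S7]{BK}. Let $\zeta\in A_M$ contract $U$, and let $t=e_x\zeta$ act on $e_xV$. By (F3), $t^n=e_{U\cap K_x^+}\zeta^n$ on $e_xV$. So $qt=\zeta q$, and every element of $\ker q$ is killed by a power of $t$. If $w\in e_x^MV$ has image $\bar w$ in $r_PV$, then $\zeta^nw$ is fixed by $\bar U\cap K_x^+$ for large $n$, and $q(e_x\zeta^nw)=\zeta^n\bar w$. Thus it suffices to show that $t$ is bijective.

Put $y=\zeta x$. The map $e_x:e_yV\to e_xV$ is $P_x\otimes T_{xy}$. The second factor is invertible by Proposition \ref{hecke}, because $e_x^0=e_y^0$. By genericity, $\Lambda_y^+\cap\Lambda_x\subset\Lambda_x^+$, so \eqref{PPP} shows that $P_xP_yP_x$ is a unit multiple of $P_x$. The same holds with $x$ and $y$ exchanged. So the first factor is invertible too.

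For the second assertion, evaluation is bijective on the functions in $e_xi_P\sigma$ supported on $PK_x^+=P\Kd_x$. We show that there are no others. Let $f\in e_xi_P\sigma$ and $f(g)\ne0$. By Lemma \ref{units} for $M$, after multiplying $g$ on the left by an element of $M$, we have $e_y^Mf(g)\ne0$ for some $y$. Translate $y$ so that $\bar U\cap\Kd_y$ fixes $gf$. Then $(e_ygf)(1)=e_y^Mf(g)\ne0$, and Proposition \ref{inter} gives
\[ g\in\Kd_yH\Kd_x\subset(\bar U\cap\Kd_y)\,P\Kd_x. \]
The group $\bar U\cap\Kd_y$ is arbitrarily small and $P\Kd_x$ is closed, so $g\in P\Kd_x$.
\end{proof}

\begin{proof}[Proof of (iv)(c)]
The $(\phi_M,I_M)$-component of $r_P$ is left adjoint to $i_P$. By Lemma \ref{par}, the unit becomes bijective after applying $e_x$, and the counit after applying $e_x^M$, for every generic $x$. Translating $x$ by $X_*(A_M)_\RR$ changes neither $e_x^M$ nor, by Proposition \ref{hecke}, the isomorphism class of the functor $V\mapsto V_x$. So the kernels and cokernels are killed by all the $e_x$, respectively by all the $e_x^M$. They belong to the corresponding Serre subcategories, and therefore vanish.
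\end{proof}

\end{document}
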